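\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\one{\mathbf{1}}
\def\ep{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{The minimal order of generalized pentagram maps on $Y$-meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glick and Pylyavskyy showed that a $Y$-mesh is generated by a generalized pentagram map acting on a fixed number of consecutive rows. They asked for the least possible number of rows and found it in the plane. We give upper and lower bounds for every $Y$-pin and every dimension, which agree up to absolute constant factors in the number of rows and in the dimension, and we find the exact value once the dimension is large. For almost every $Y$-pin we show that counting parameters, with an arithmetic correction, gives the answer asymptotically, and gives it exactly in all but a vanishing fraction of the dimensions.
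\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The pentagram map of R. Schwartz \cite{S} sends a planar polygon to the polygon cut out by its shortest diagonals. An orbit of this map is a grid of points in which certain quadruples are collinear. M. Glick and P. Pylyavskyy \cite{GP} studied all such grids under the name of $Y$-meshes. The resulting dynamical systems have a cluster description and include maps from \cite{GSTV,KS}. The subject has since developed in at least two directions.
\begin{itemize}
\item A. Izosimov \cite{I} and Izosimov and B. Khesin \cite{IK} proved integrability for large families of pentagram maps by means of difference operators.
\item N. Affolter, Glick, Pylyavskyy and S. Ramassamy \cite{AGPR} and Affolter, T. George, Glick and Ramassamy \cite{AGGR} developed general theories of point configurations on planar bipartite graphs. The latter paper relates them to the Desargues maps of A. Doliwa \cite{D}.
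\end{itemize}

The pentagram map computes each row of its grid from a single row, but a general $Y$-mesh needs several. Finding the least number is posed as a fundamental problem in \cite{GP}. To our knowledge it has been solved only in the plane and in isolated examples.

\smallskip
\centerline{------------}
\smallskip

A \emph{$Y$-pin} is a set $S=\{a,b,c,d\}$ of four points of $\Z^2$ whose differences generate $\Z^2$ and whose second coordinates satisfy $a_2\le b_2<c_2\le d_2$. A \emph{$Y$-mesh} of type $S$ and dimension $D\ge2$ is a grid $(P_r)_{r\in\Z^2}$ spanning $D$-dimensional projective space, such that the four points $P_{r+s}$, $s\in S$, are distinct and lie on a line $L_r$, and the four lines $L_{r-s}$ through $P_r$ are distinct. Let $D(S)+1$ be twice the area of the convex hull of $S$.

The $Y$-meshes of given type and dimension form an irreducible family (Proposition \ref{propgeneric}). Let $m_D(S)$ be the least $m$ such that every point of a generic $Y$-mesh is a rational function of finitely many points in rows $1,\dots,m$. For such $m$, shifting the rows defines a birational map on a variety of $m$-tuples of polygons. This is an \emph{$S$-map of order $m$} in the language of \cite{GP}.

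\begin{thm}[{\cite[Theorem 1.8 and Section 6]{GP}}]\label{thmGP}
$Y$-meshes of type $S$ exist precisely in the dimensions $2\le D\le D(S)$, and $m_D(S)\le d_2-a_2$. Moreover $m_2(S)=\max(c_2-a_2,d_2-b_2)$.
\end{thm}

Our results involve three invariants. Put
\[
u=c_2-a_2,\qquad v=d_2-b_2,\qquad q=c_2-b_2,\qquad l=u+v.
\]
The first invariant is $l$, the number of free parameters of a $Y$-mesh per column. For $s\in S$, let $g_s$ be the greatest common divisor of the differences between the second coordinates of the other three points, and let $g=\max_s g_s$. Finally, for $k\ge1$ let $\gamma_k$ be the largest difference between consecutive elements of
\[
\{iu+jq : i,j\in\Z,\ |i|,|j|\le k\}+l\Z .
\]
Since $\gcd(u,q,l)=1$, we have $\gamma_l=1$.

\begin{thm}\label{thmall}
There is an absolute constant $C$ such that the following hold for every $Y$-pin $S$ and all $2\le D\le D(S)$.
\begin{enumerate}
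\item $m_D(S)\ge\max\{g,\ \lceil l/D\rceil,\ \gamma_{4D}\}$.
\item If $k\ge1$ and $D\ge Ck$, then $m_D(S)\le\max\{g,\ \gamma_k+3\lceil l/k\rceil-3\}$.
\end{enumerate}
In particular, $m_D(S)=g$ whenever $Cl\le D\le D(S)$.
\end{thm}

Thus, with $f(k)=\max\{g,\lceil l/k\rceil,\gamma_k\}$, we have $f(4D)\le m_D(S)\le4f(\lfloor D/C\rfloor)$ for $D\geq C$. For most pins the constants can be removed.

\begin{thm}\label{thmmost}
For every $\eta>0$ there is $D_0$ such that, for all large $N$, all but a fraction $\eta$ of the $Y$-pins $S\subset\{1,\dots,N\}^2$ satisfy
\[
\max\left\{g,\left\lceil \frac lD\right\rceil\right\}\le m_D(S)\le\max\left\{g,\left\lceil \frac{l}{D-D^{3/4}}\right\rceil\right\}
\]
for all $D_0\le D\le D(S)$. For these pins, $m_D(S)=\max\{g,\lceil l/D\rceil\}$ for all but $O(l^{4/5})$ values of $D$.
\end{thm}

For a typical pin, $l$ has order $N$ and $D(S)$ has order $N^2$. Theorem \ref{thmmost} follows from a bound for individual pins, Theorem \ref{thmsharp}.

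\begin{rmk}
We do not obtain the exact value of $m_D(S)$ for all $S$ and $D$. It is not always $\max\{g,\lceil l/D\rceil\}$, even approximately (Section \ref{seczoo}).
\end{rmk}

\begin{rmk}
Several ingredients come from elsewhere. Lifted to the root lattice $A_3$, a $Y$-mesh is a periodic Desargues map \cite{D}. The lattice simplex attached to a tuple of flags is familiar from \cite{FG}, and we rely on the description of its matroid by F. Ardila and S. Billey \cite{AB}. The count of transcendence degrees in Section \ref{secfinal} imitates Pinsker's entropy argument in ergodic theory. Reading hidden data from a tangent space is in the spirit of R. Connelly's work on global rigidity \cite{C}.
\end{rmk}

Section \ref{secflags} describes a $Y$-mesh by four flags. Sections \ref{seclower} and \ref{secglue} prove the two halves of Theorem \ref{thmall}. Section \ref{secsharp} establishes the sharp bound, and Section \ref{sectypical} deduces Theorem \ref{thmmost} from it. Section \ref{seczoo} collects examples.

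\section{$Y$-meshes and flags}\label{secflags}
We work over extensions of $\C$. The generic mesh below is given by rational functions of free parameters with rational coefficients, so the results apply equally to real meshes.

\subsection{The root lattice}
Let $\A=\{n\in\Z^S:\sum n_s=0\}$ and $\|n\|=\frac12\sum|n_s|$. Write $\ep_s$ for the standard basis of $\Z^S$ and $\one=\sum\ep_s$. The map $n\mapsto\sum n_ss$ sends $\A$ onto $\Z^2$. Its kernel is generated by a vector $\mu$ with at least three nonzero coordinates, and
\[
M:=\|\mu\|=D(S)+1
\]
by \cite[Proposition 4.2]{GP}. We regard a grid as a $\mu$-periodic function on $\A$.

The \emph{height} of $n$ is $h(n)=\sum n_ss_2$. A \emph{row} is a level set of $h$, and $R_m$ is the union of rows $1,\dots,m$. An \emph{$s$-layer} is a level set of $n_s$. The heights on an $s$-layer form a coset of $g_s\Z$, and $h$ is surjective. Hence $R_m$ meets every $s$-layer if and only if $m\ge g_s$. Also, the $s$-coordinates of the vectors of height zero are exactly the multiples of $g_s$.

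For $e\in\Z^S$ put $|e|=-\sum e_s$ and $\Delta(e)=\{n\in\A:n\ge e\}$. Following \cite{GP}, we call $\Delta(e)$ a \emph{fractal} of \emph{size} $|e|$. Fractals of size $1$ are called \emph{lines}; they project to the translates of $S$. The \emph{hull} of a finite set is the smallest fractal containing it. A fractal of size $\sigma$ meets its translate by $\nu$ if and only if $\|\nu\|\le\sigma$.

\subsection{The linear system}
In a fractal of size $2$, write $ab$ for the point $e+\ep_a+\ep_b$, and so on. A \emph{one dimensional mesh} (compare \cite[Section 11]{GP}) is a scalar function $x$ on $\Z^2$ that takes distinct values on each line and satisfies
\begin{equation}\label{eqmen}
\frac{(x_{bc}-x_{ab})(x_{cd}-x_{ac})}{x_{bc}-x_{ac}}=\frac{(x_{bd}-x_{ab})(x_{cd}-x_{ad})}{x_{bd}-x_{ad}}
\end{equation}
in each such fractal. A \emph{solution} is a function that is an affine function of $x$ on each line.

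The six points in \eqref{eqmen} form four collinear triples. If a solution vanishes at $ab,ac,ad$ and equals $x-x_{ab}$ at $bc,bd$, then the two sides of \eqref{eqmen} are the values prescribed at $cd$ by the other two triples. So \eqref{eqmen} says that the linear relation on any one triple follows from those on the other three. In generic affine coordinates, the first coordinate of a $Y$-mesh is therefore a one dimensional mesh, and the other coordinates are solutions.

Let $V$ be spanned by symbols $\Psi_n$, $n\in\A$, subject to the relations $\sum c_n\Psi_n=0$ supported on a line and satisfying $\sum c_n=\sum c_nx_n=0$. Its dual is the space of solutions on $\A$. Let $V_e$ be the span of the $\Psi_n$ with $n\ge e$, and let $F_s^j$ be the span of those with $n_s\ge j$.

\begin{lem}\label{lemflags}
\begin{enumerate}
\item We have $V_e=\bigcap_sF_s^{e_s}$, and $\dim V_e=|e|+1$ for $|e|\ge-1$. If $n_s=j$, then $F_s^j=F_s^{j+1}\oplus\langle\Psi_n\rangle$.
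\item A solution on $R_l$ extends uniquely to $\A$. The space $F_s^j$ is spanned by the $\Psi_n$ with $n\in R_l$ and $n_s\ge j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Arbitrary values on the edge $n_c=e_c$, $n_d=e_d$ of $\Delta(e)$ extend to a unique solution on $\Delta(e)$, by induction on $n_c+n_d$. Indeed, a new point receives at most two prescriptions, and they agree by \eqref{eqmen}. So the solutions on $\Delta(e)$ form a space of dimension $|e|+1$.

A solution vanishing on $\Delta(e+\ep_s)$ is determined by its value at any one point of the face $n_s=e_s$, because this face is connected by lines that have one point in $\Delta(e+\ep_s)$. Comparing dimensions, every solution on $\Delta(e+\ep_s)$ extends to $\Delta(e)$, and some solution on $\Delta(e)$ vanishes exactly on $\Delta(e+\ep_s)$. Hence $\dim V_e=|e|+1$, and $V_{e+\ep_s}$ is a hyperplane of $V_e$ containing no $\Psi_n$ from that face. It follows that $V_{e'}\cap V_{e+\ep_s}=V_{e'+\ep_s}$ whenever $e'\ge e$ and $e'_s=e_s$. Iterating gives (1).

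(2) Regard a point of row $l+1$ as the point $cd$ of \eqref{eqmen}. The other five points lie in $R_l$, so its two prescriptions agree. Continue upward, and argue symmetrically downward. For the last claim, take a point above $R_l$. It is the $c$-point of one line and the $d$-point of another, so it is a combination of the $a$- and $b$-points of either line. For at least one of the two lines, this lowers the height without lowering $n_s$. Repeat until $R_l$ is reached. Points below $R_l$ are symmetric.
\end{proof}

We say that a set \emph{spans} $\Delta(e)$ if its vectors span $V_e$. By counting dimensions, two intersecting fractals span the hull of their union. The same then holds for any finite family of fractals connected by intersections.

The automorphism $\lambda:\Psi_n\mapsto\Psi_{n+\mu}$ of $V$ sends $F_s^j$ to $F_s^{j+\mu_s}$. Conversely, suppose we have a vector space with an automorphism $\lambda$ and four flags shifted in this way, whose intersections have the dimensions in Lemma \ref{lemflags}(1). Evaluating $\lambda$-invariant functionals on the one dimensional intersections gives a mesh, provided the required points and lines are distinct.

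\subsection{The generic mesh}
Equation \eqref{eqmen} can be solved for $x_{cd}$ and for $x_{ab}$, with denominators that do not vanish on any one dimensional mesh. So such a mesh is a regular function of its rows $1,\dots,l$. The next proof exhibits one such mesh. We may therefore define the \emph{generic} one by taking indeterminates in these rows.

A \emph{circuit} is a minimal subset of $\A$ whose vectors $\Psi_n$ are dependent. We use the following result \cite[Theorems 4.1 and 5.1]{AB}. Index the one dimensional intersections of four generic complete flags in $\C^{\sigma+1}$ by a fractal of size $\sigma$. Then a set of them is dependent if and only if, for some $j$, a subfractal of size $j$ contains at least $j+2$ of them.

\begin{lem}\label{lemgeneric}
Let $x$ be generic.
\begin{enumerate}
\item If $\mu_s=0$, the eigenvalues of $\lambda$ on the quotients $F_s^j/F_s^{j+1}$ are distinct and different from $1$.
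\item A circuit whose hull has size $\sigma<M$ has $\sigma+2$ elements and spans its hull.
\end{enumerate}
\end{lem}

\begin{proof}
Choose generic numbers $\alpha_{s,j}$, subject to $\alpha_{s,j}=\alpha_s$ being independent of $j$ when $\mu_s\ne0$. Put
\[
\Psi_n=\prod_s\prod_{j=0}^{n_s-1}(z-\alpha_{s,j})\in\C(z),
\]
with the usual convention for $n_s<0$. Then $V_e=\Psi_e\,\C[z]_{\le|e|}$. Let $\lambda$ be multiplication by $\Psi_\mu/\Psi_\mu(z_0)$ for a generic $z_0$. This function has degree $M$, and evaluation at the $M$ roots of $\lambda=1$ gives invariant functionals. We obtain a mesh in every dimension $1\le D<M$, which we call the \emph{rational mesh}. Its eigenvalues in (1) are the numbers $\lambda(\alpha_{s,j})$. This proves (1).

Part (2) follows from the theorem of Ardila and Billey by semicontinuity, once we find one mesh in which the four flags on $V_e$ are generic, where $|e|=M-1$. We deform the rational mesh.

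Let $\mathcal O_0\subset\C(\lambda)$ be the local ring at $\lambda=0$. By Hermite interpolation and Nakayama's lemma, $\mathcal O_0V_e$ consists of all $f\in\C(z)$ with $\ord_{\alpha_s}f\ge e_s$ whenever $\mu_s>0$. The same holds for $\mathcal O_\infty V_e$ and the $s$ with $\mu_s<0$. In particular $\C(z)=\C(\lambda)\otimes V_e$. So $GL(V_e)$ acts on $\C(z)$, commuting with $\lambda$ and preserving both modules. For each $s$ with $\mu_s\ne0$, choose a generic $\phi_s\in GL(V_e)$ and replace $F_s^j$ by
\[
\{f\in V:\ord_{\alpha_s}(\phi_sf)\ge j\}.
\]
For $i\ge0$ let $e'_s=e_s-i\max(|\mu_s|,1)$. The space $V_{e'}$ lies in $\lambda^{-i}\mathcal O_0V_e$ and in $\lambda^i\mathcal O_\infty V_e$, so it lies in each new $F_s^{e'_s}$. The further steps of the new flags are cut out of $V_{e'}$ by linear forms depending regularly on the $\phi_s$. Their intersections have the expected dimensions when all $\phi_s=1$, and hence generically. As $i$ is arbitrary, the new flags define a mesh. At least three of the flags on $V_e$ have been moved independently and generically, so the quadruple is generic.
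\end{proof}

For a finite set of rows of a grid, define its \emph{rate} to be the limit as $T\to\infty$ of $1/T$ times the transcendence degree over $\C$ of its points in $T$ consecutive columns.

\begin{prop}\label{propgeneric}
For generic $x$, the solutions on $\Z^2$ form a space of dimension $M$. Let $\psi^1=x$, let $\psi^2,\dots,\psi^{M-1}$ be generic solutions, and put $P=(\psi^1,\dots,\psi^D)$, where $2\le D<M$.
\begin{enumerate}
\item The linear map $\pi:\Psi_n\mapsto(1,P_n)$ is injective on $V_e$ when $|e|\le D$.
\item $P$ is a $Y$-mesh, and every $Y$-mesh of type $S$ and dimension $D$ is a specialization of $P$.
\item Every finite set of rows has rate at most $l$. If it rationally determines $P$, its rate equals $l$.
\end{enumerate}
\end{prop}

\begin{proof}
The solutions on $\Z^2$ are dual to $V/(\lambda-1)V$. Let $\mu^-$ be the negative part of $\mu$. Comparing the positions of $f$ and $\lambda f$ in each flag, and using Lemma \ref{lemgeneric}(1) when $\mu_s=0$, we find that $\lambda-1$ is injective and
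\[
(\lambda-1)V\cap V_e=(\lambda-1)V_{e+\mu^-}.
\]
So the image of $V_e$ in the quotient has dimension $\min(|e|+1,M)$. This gives the first assertion and (1). By (1), $P$ is a $Y$-mesh.

For any one dimensional mesh, $\lambda-1$ is still injective, because some $\mu_s$ is nonzero. For $|e|\geq M$, the spaces $V_e/(\lambda-1)V_{e+\mu^-}$ therefore form a vector bundle of rank $M$ over the family of one dimensional meshes. Hence on each fractal, every solution for a special $x$ is a limit of solutions for generic $x$. This proves (2).

Fix a fractal of size $M-1$. The value of a solution at any given point is a linear combination of its values on this fractal, with coefficients involving finitely many of the indeterminates $x_{i,j}$, $1\le j\le l$. Translating such formulas horizontally shows that $T$ columns of finitely many rows lie in a field with $lT+O(1)$ generators. If these rows determine $P$, then $T+O(1)$ of their columns determine $lT$ of the indeterminates.
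\end{proof}

From now on $P$ is this generic mesh, $K$ is the field generated by its coordinates, and $E_m\subseteq K$ is generated by the coordinates on $R_m$. Thus $m_D(S)$ is the least $m$ with $E_m=K$. By (2), translations of the grid and permutations of the coordinates induce automorphisms of $K$. In particular, translates of circuits are circuits. Applying the definition of $m_D(S)$ to coordinate projections gives
\begin{equation}\label{eqmono}
m_{D+1}(S)\le m_D(S).
\end{equation}
We note in passing that part (1) proves \cite[Conjecture 7.9]{GP}.

\section{Lower bounds}\label{seclower}
We prove Theorem \ref{thmall}(1). Let $m=m_D(S)$, so that $m\le d_2-a_2<l$. The rate of $m$ rows is at most $Dm$, so $Dm\ge l$ by Proposition \ref{propgeneric}(3).

\subsection{The bound $g$}
Suppose $m<g_s$. Then some layer $n_s=j$ misses $R_m$, and so do its translates by $\mu$. We change the subspace $F_s^j$, keeping it between $F_s^{j+1}$ and $F_s^{j-1}$.

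If $\mu_s\ne0$, then $|\mu_s|\ge g_s\ge2$. Replace $F_s^j$ by a generic such subspace $\tilde F$, and replace each $F_s^{j+i\mu_s}$ by $\lambda^i\tilde F$. The result is a $Y$-mesh $\tilde P$ that specializes to $P$, so it is generic.

If $\mu_s=0$, then $\lambda$ has two distinct eigenlines on $F_s^{j-1}/F_s^{j+1}$. Let $\tilde F$ correspond to the one not given by $F_s^j$. On the rational mesh this exchanges $\alpha_{s,j-1}$ and $\alpha_{s,j}$, so generically it produces a $Y$-mesh $\tilde P$. The operation is an involution and $\tilde P$ is a specialization of $P$. Hence $P$ is a specialization of $\tilde P$, and $\tilde P$ is again generic.

In both cases $\tilde P$ agrees with $P$ on $R_m$ and differs from it on the layer $n_s=j$. This contradicts $E_m=K$.

\subsection{The bound $\gamma_{4D}$}
Identify rows $1,\dots,l$ with $\Z/l$. The relations within these rows are generated by those on the triples $\{r+a,r+b,r+c\}$ and $\{r+b,r+c,r+d\}$. Up to horizontal translation there are $v+u=l$ such triples. They can be indexed by $t\in\Z/l$ so that triple $t$ occupies rows $t$, $t+u$ and $t+u\pm q$, with the minus sign for $1\le t\le v$.

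Let $X\subset\Z/l$ be disjoint from $\{1,\dots,m\}$, and let $N(X)$ index the triples meeting $X$. We claim that
\begin{equation}\label{eqhall}
(D-1)|N(X)|\ge D|X|.
\end{equation}
Consider a window of $T$ columns. There are $lT+O(1)$ relations meeting it. By Lemma \ref{lemflags}(2) and Proposition \ref{propgeneric}, they have at most $M$ independent solutions supported in the window. So there are only $O(1)$ independent linear dependencies among them.

The triples in the window that avoid $X$ have $(l-|N(X)|)T+O(1)$ coefficients, one for each triple. Given these, each coordinate of $P$ has $(|N(X)|-|X|)T+O(1)$ free values on the rows outside $X$. Those rows have rate $l$, so $l\le l-|N(X)|+D(|N(X)|-|X|)$. This is \eqref{eqhall}.

Now suppose $m<\gamma_{4D}$. Put $X_k=t_0+\{iu+jq:|i|,|j|\le k\}$, and choose $t_0$ so that $X_{4D}$ avoids $\{1,\dots,m\}$. As $N(X_k)\subseteq X_{k+1}$, inequality \eqref{eqhall} gives
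\[
|X_{4D}|\ge\left(\frac D{D-1}\right)^{2D}|X_{2D}|>4|X_{2D}|.
\]
But $X_{4D}$ is a union of four translates of $X_{2D}$. This contradiction completes the proof of Theorem \ref{thmall}(1).

\section{Reconstruction from one fractal}\label{secglue}
The upper bounds rest on the following principle: if some rows determine the span of one large fractal, then slightly more rows determine everything. Let $H\subset\A\otimes\R$ be the plane $h=0$. Put $\beta=\ep_c-\ep_a$, $\beta'=\ep_d-\ep_b$ and $\omega=\beta+\beta'$. These vectors have heights $u$, $v$ and $l$. All constants in this section are absolute.

\begin{lem}\label{lemround}
There is $C_0$ such that the following hold for every interval $J\subseteq\{1,\dots,l\}$ of $\gamma_k$ integers.
\begin{enumerate}
\item Every $\xi\in\A\otimes\R$ with $0\le h(\xi)\le l$ is within $C_0k$ of some $n\in\A$ with $h(n)\in J$.
\item If $w\in R_l$ and $s\in S$, some $n\in\A$ within $C_0k$ of $w$ has $h(n)\in J$ and $n_s\le w_s$.
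\end{enumerate}
\end{lem}

\begin{proof}
For (1), round $\xi$ to $\A$ and add $i\beta+j(\ep_c-\ep_b)+t\omega$, with $|i|,|j|\le k$ and $t=O(k)$.

For (2), take $s\in\{b,d\}$. The other case is the same with $v,\beta'$ in place of $u,\beta$. Suppose first that $u<l/(8k)$. Since $q\le u$, we have $\gamma_k\ge l-4ku>u$. So $h(w)$ is within $4ku$ of $J$, and $n=w+i\beta$ works for some $|i|\le4k$.

Otherwise, let $\delta_s$ be the norm of the functional $\xi\mapsto\xi_s$ on $H$. The unit vector $(v\beta-u\beta')/l\in H$ shows that $\delta_s\ge u/l\ge1/(8k)$. Choose a unit vector $\xi\in H$ with $\xi_s=-\delta_s$, and apply (1) to $w+Tk\xi$. The rounding error is $\xi'+t\omega$ with $\xi'\in H$, $\|\xi'\|=O(k)$ and $|t|\le1$. Its $s$-coordinate is thus $O(k\delta_s)$, and $n_s\le w_s$ once the constant $T$ is large.
\end{proof}

\begin{prop}\label{propglue}
There is $C_1$ with the following property. Suppose that $\Delta(e)$ meets $R_{m'}$, that $C_1k\le|e|\le D-C_1k$, and that $\pi(V_e)$ is defined over $E_{m'}$. Then
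\[
m_D(S)\le\max\{g,\ m'+\gamma_k-1\}.
\]
\end{prop}

\begin{proof}
Let $m$ be the right hand side. We may assume $m\le l$. Fix $n\in\Delta(e)\cap R_{m'}$. If $0\le h(\nu)<\gamma_k$, then $\pi(V_{e+\nu})$ is defined over $E_m$.

Let $w\in R_l$. For each $s$, Lemma \ref{lemround}(2) gives such a vector $\nu^s$, with $n+\nu^s$ within $C_0k$ of $w$ and $n_s+\nu^s_s\le w_s$. Take $C_1$ large. Then the four fractals $\Delta(e+\nu^s)$ meet pairwise, so they span their hull $\Delta_w$, and this hull contains $w$. Let $Y_w\subset V$ be its span. Then $\pi(Y_w)$ is defined over $E_m$. Moreover $\Delta_w\subseteq\Delta(e+w-n-\lceil C_0k\rceil\one)$. Hence, for the points $w\in R_l$ of any one line, all the $\Delta_w$ lie in a common fractal of size at most $D$.

Extend scalars to the algebraic closure $\bar K$. Let $P'$ be the image of $P$ under an automorphism of $\bar K$ fixing $E_m$, and use primes for the objects attached to $P'$. Then $\pi'(Y'_w)=\pi(Y_w)$, so there is a unique $\Theta_w\in Y'_w$ with $\pi'\Theta_w=\pi\Psi_w$. The map $\pi'$ is injective on the span of the common fractal above. So the $\Theta_w$ satisfy the same relations along lines as the $\Psi_w$. By Lemma \ref{lemflags}(2), there is a linear map $\Theta:V\to V'$ with $\Theta\Psi_w=\Theta_w$ on $R_l$. It satisfies $\pi'\Theta=\pi$, and $\Theta\Psi_w=\Psi'_w$ for $w\in R_m$.

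The hulls $\Delta_w$ have size at most $D$, so $\Theta_w\in F_s'^{\,w_s-D}$. Lemma \ref{lemflags}(2) then gives $\Theta F_s^{j+D}\subseteq F_s'^{\,j}$. Since $m\ge g$, every layer meets $R_m$. So $F_s^j$ is spanned by $F_s^{j+D}$ together with vectors $\Psi_w$ having $w\in R_m$ and $w_s\ge j$. Hence $\Theta F_s^j\subseteq F_s'^{\,j}$ for all $s$ and $j$.

Intersecting the four flags shows that $\Theta\Psi_w$ is proportional to $\Psi'_w$ for every $w\in\A$. Therefore $P'=P$. As the automorphism was arbitrary, $K=E_m$.
\end{proof}

\begin{lem}\label{lemchain}
\begin{enumerate}
\item For each $k\geq1$, the set $R_{\lceil l/k\rceil}$ contains a circuit whose hull has size at most $6k$.
\item Suppose $R_m$ contains a circuit whose hull has size $\sigma<M$. Then for every $N\geq0$, some subset of $R_{3m-2}$ spans a fractal of size between $N$ and $N+\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
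(1) A fractal of size $6k$ has $\binom{6k+3}3>6k^2(6k+2)$ points. They occupy at most $6kl$ consecutive rows, which can be covered by $6k^2$ groups of $\lceil l/k\rceil$ rows. Some group contains more than $6k+2$ of the points, and these are dependent. Translate a circuit among them.

(2) The circuit $\Gamma$ has $\sigma+2$ points, while each coordinate takes at most $\sigma+1$ values on it. So $\Gamma$ is not contained in a straight line of $\A\otimes\R$. Choose linearly independent differences $\nu,\nu'$ of points of $\Gamma$ with $h(\nu)\ge0\ge h(\nu')$. Starting from $0$, repeatedly add $\nu$ if the current height is at most $0$, and add $\nu'$ otherwise. This walk is unbounded and stays in $|h|<m$. Consecutive translates of $\Gamma$ along it intersect. So every initial segment of these translates spans its hull, whose size grows by at most $\sigma$ at each step. Stop when the size first reaches $N$, and translate.
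\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}(2)]
Take $C=2C_1+6$. Lemma \ref{lemchain} gives a fractal of size between $C_1k$ and $(C_1+6)k$ that is spanned by points of $R_{m'}$, where $m'=3\lceil l/k\rceil-2$. Apply Proposition \ref{propglue}. Taking $k=l$ gives the last assertion of the theorem.
\end{proof}

\section{The sharp bound}\label{secsharp}
Call $S$ \emph{$\delta$-balanced} if any two of $a_2,b_2,c_2,d_2$ differ by at least $\delta l$, and $|\mu_s|\ge\delta M$ for all $s$. Constants in this section may depend on $\delta$.

\begin{thm}\label{thmsharp}
For each $\delta>0$ there is $C$ such that the following holds. Let $S$ be $\delta$-balanced with $D(S)\ge Cl$. Let $k\ge1$ and $m\ge g$ be integers with $Ck(m+\gamma_k)\le l$. Then
\[
m_D(S)\le m+2\gamma_k-2\qquad\text{whenever}\quad l/m+Ck\le D\le D(S).
\]
\end{thm}

The idea is to reveal the points of a few rows one at a time. In the top dimension $M-1$, the earlier points confine the next point to a fractal of size about $l/m$. We show that the point is generic in the span of this fractal. The span can then be recovered as a tangent space, even after projecting to dimension $D$.

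\subsection{An order on the grid}
Let $\theta$ be a linear form on $\A\otimes\R$ that vanishes on $\mu$ and $\omega$ and has norm $1$ on $H$. Order $\Z^2$ by $\theta$, breaking ties by height. Write $w\prec n$ if the image of $w$ in $\Z^2$ strictly precedes that of $n$. Projection along $\omega$ preserves $\theta$ and moves each point of $R_l$ by at most $2$ into $H$.

Fix $s\in S$. Let $\tau^s\in\A\cap H$ be the vector with $s$-coordinate zero and $\theta(\tau^s)>0$ whose coordinate at $s'\neq s$ is, up to sign, the difference between the second coordinates of the two remaining points of $S$. Then $\|\tau^s\|\le l$, and $\tau^s/g_s$ is primitive. For $s'\ne s$ and $\xi\in H$ we have
\begin{equation}\label{eqAB}
\xi_{s'}=A_{s'}\xi_s-B_{s'}\theta(\xi),\qquad A_{s'}=\frac{\mu_{s'}}{\mu_s},\quad B_{s'}=-\frac{\tau^s_{s'}}{\theta(\tau^s)}.
\end{equation}
Since $S$ is balanced, $|A_{s'}|$ and $|B_{s'}|$ lie between $\delta$ and $O(1)$. Also $(\xi_s,\theta(\xi))$ are coordinates on $H$ with bounded distortion. Put
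\[
I(s)=\{s'\ne s:A_{s'}>0,\ B_{s'}>0\},\qquad l_s=\sum_{s'\in I(s)}|\tau^s_{s'}|.
\]

If $\mu_s\mu_{s'}>0$, exactly one of $s'\in I(s)$ and $s\in I(s')$ holds. Otherwise neither holds. As $h(\mu)=0$, the signs of $\mu$ split $S$ as $ad|bc$, $ac|bd$, $b|acd$ or $c|abd$. In these four cases $\sum_sl_s$ equals, respectively,
\[
q+(d_2-a_2),\qquad v+u,\qquad v+q+(b_2-a_2),\qquad (d_2-c_2)+q+u.
\]
Thus in every case
\begin{equation}\label{eqls}
\sum_sl_s=l.
\end{equation}

\subsection{A sum rule}
Fix a number of rows $m$ and an integer radius $\varrho$. For $n\in R_m$ and $j\le n_s$, put
\[
\Sigma_s(n,j)=\{w\in R_m\cap\Delta(n-\varrho\one):w\prec n,\ w_s\ge j\}.
\]
Let $\kappa_s(n)$ be the least $i\ge0$ such that $\Psi_n$ lies in the span of $\Sigma_s(n,n_s-i)$. It depends only on the row of $n$. Below, $\sum_n$ denotes a sum over one point from each row.

\begin{lem}\label{lemsum}
There is an integer $C_2$ such that if $g\le m\le l$ and $C_2l\le\varrho<M/4$, then $\sum_n\kappa_s(n)\le l_s$ for each $s$.
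\end{lem}

\begin{proof}
Fix $s$, and let $p(j,t)\in H$ be the point with $s$-coordinate $j$ and $\theta=t$. For a constant $C_3$, put
\[
W(j,t)=F_s^j\cap\bigcap_{s'\in I(s)}F_{s'}^{\lceil p(j,t)_{s'}+C_3l\rceil}.
\]
By \eqref{eqAB} this space increases with $t$, and for $t\geq0$
\begin{equation}\label{eqgrowth}
\dim W(j,t)/W(j,0)\le\frac{l_s\,t}{\theta(\tau^s)}+3.
\end{equation}

\emph{Step 1.} We claim that $C_3$ can be chosen with the following property. For each positive integer $T$, if $\varrho/l$ is large enough, $n\in R_m$ and $0\le n_s-j\le Tl$, then
\begin{equation}\label{eqwedge}
W(j,\theta(n))\cap V_{n-Tl\one}\subseteq\langle\Sigma_s(n,j)\rangle.
\end{equation}

By Lemma \ref{lemchain} with $k=l$, there is a set $\Gamma\subset\A\cap H$ of diameter $O(l)$, containing $0$, that spans a fractal of size at least $l$. This fractal meets its translates by $\tau^a$ and $\tau^b$. So if $Q$ is a path in the lattice $n+\Z\tau^a+\Z\tau^b$, then $Q+\Gamma$ spans a fractal containing $Q$. Every curve in $H$ is followed to within $O(l)$ by such a path.

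Let $p=p(j,\theta(n))$. Take the curve that runs for a distance $T'l$ from the apex along both edges of the sector
\[
\{\xi\in H:\xi_s\ge j+C'l,\ \theta(\xi)\le\theta(n)-C'l\}.
\]
For a suitable constant $C'$, and for $\varrho/l$ large in terms of $T$ and $T'$, we have $Q+\Gamma\subseteq\Sigma_s(n,j)$. By \eqref{eqAB}, each coordinate $s'\notin I(s)\cup\{s\}$ decreases linearly along one of the two edges. Hence $\Sigma_s(n,j)$ contains a set spanning a fractal $\Delta(e)$ with
\begin{align*}
j\le e_s&\le j+O(l),\\
e_{s'}&\le p_{s'}+C_3l&&(s'\in I(s)),\\
e_{s'}&\le p_{s'}-\delta'T'l+O(l)&&(s'\notin I(s)\cup\{s\}).
\end{align*}
Here $\delta'>0$, $C_3$ and the implied constants depend only on $\delta$. This defines $C_3$.

Since $m\ge g$ and $\theta(\tau^s)\le l$, each layer $w_s=i$ with $j\le i<e_s$ contains a point $w\in R_m$ with $C''l\le\theta(n)-\theta(w)\le(C''+1)l$. If $C''$ is large, then $w_{s'}\ge e_{s'}$ for $s'\in I(s)$. If $T'$ is then taken large, the same holds for all $s'\ne s$. Adjoining these points in order of decreasing $i$ lowers $e_s$ to $j$. Finally, $n$ is within $O(Tl)$ of $p$. So for $T'$ large in terms of $T$, the resulting space $V_e$ contains the left side of \eqref{eqwedge}.

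\emph{Step 2.} By \eqref{eqAB}, there is an integer $C_4$ such that for $w\in R_m$ with $w_s\ge j$ and $\theta(w)\le t$,
\begin{equation}\label{eqinside}
\Psi_w\in W(j,t)\quad\text{whenever}\quad(w_s-j)+(t-\theta(w))\ge C_4l.
\end{equation}
Fix $T$ large compared with $C_4$, and then fix $C_2$ large. Applying \eqref{eqinside} and \eqref{eqwedge} with $w=n$ shows that $\kappa_s(n)\le C_4l$. Let
\[
G_j=\{n\in R_m:0\le n_s-j<\kappa_s(n)\}.
\]
As $|\mu_s|\ge\delta M>C_4l$, the set $G_j$ is totally ordered by $\prec$.

We claim that the vectors $\Psi_n$ with $n\in G_j$ and $\theta(n)\ge0$ are independent modulo $W(j,0)$. If not, let $n$ be the last point in a dependency. By \eqref{eqinside}, each earlier point $w$ either has $\Psi_w\in W(j,\theta(n))$ or lies in $\Sigma_s(n,j)\cap\Delta(n-Tl\one)$. Subtracting the terms of the second kind from $\Psi_n$ leaves a vector in the left side of \eqref{eqwedge}. So $\Psi_n\in\langle\Sigma_s(n,j)\rangle$, contrary to $n\in G_j$.

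Those of these vectors with $\theta(n)\le t$ lie in $W(j,t+C_4l)$, by \eqref{eqinside}. The set $G_j$ is invariant under translation by $\tau^s/g_s$. Letting $t\to\infty$ in \eqref{eqgrowth}, we find that it consists of at most $l_s/g_s$ orbits.

The sum $\sum_n\kappa_s(n)$ counts the pairs $(n,j)$ with $n\in G_j$ modulo $\A\cap H$. This group shifts $j$ by exactly the multiples of $g_s$, and the stabilizer of $j$ is generated by $\tau^s/g_s$. So the sum is at most $g_s\cdot l_s/g_s$.
\end{proof}

\subsection{From the average to every row}
Assume now the hypotheses of Theorem \ref{thmsharp}, with $C$ large. Put $m'=m+\gamma_k-1$.

\begin{lem}\label{lemuniform}
For $m'$ rows and radius $2C_2l$, every $w\in R_{m'}$ satisfies $\kappa_s(w)\le l_s/m+O(k)$.
\end{lem}

\begin{proof}
First use $m$ rows and radius $C_2l$. By Lemma \ref{lemsum}, some $n\in R_m$ has $\kappa_s(n)\le l_s/m$. So $n$ lies in a circuit $\Gamma\subset R_m\cap\Delta(n-C_2l\one)$ on which $\theta\le\theta(n)$ and the $s$-coordinate is at least $n_s-l_s/m$. It spans its hull, by Lemma \ref{lemgeneric}(2).

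For any given constant $C_5$, this hull has size at least $C_5k$ once $C$ is large. Otherwise Lemma \ref{lemchain}(2) and Proposition \ref{propglue} would give $m_{D'}(S)\le3m+\gamma_k$ for $D'=\lceil2C_1+C_5\rceil k$. Theorem \ref{thmall}(1) would then give $l\le D'(3m+\gamma_k)$, contradicting $Ck(m+\gamma_k)\le l$.

Let $w\in R_{m'}$, and let $\xi\in H$ be a unit vector with $\theta(\xi)=1$. By Lemma \ref{lemround}(1), there are $\nu^\pm\in\A$ with $0\le h(\nu^\pm)<\gamma_k$ such that $n+\nu^\pm$ is within $C_0k$ of
\[
w-T_1k\,\xi\pm T_2k\,\mu/M.
\]
Choose the constant $T_1$ so large that $\theta(n+\nu^\pm)<\theta(w)$. Then choose $T_2$ so large that, for each $s'$, one of the two points $n+\nu^\pm$ has $s'$-coordinate at most $w_{s'}$. This is possible because $|\mu_{s'}|\ge\delta M$.

With $C_5=2(T_2+C_0)$, the hulls of $\Gamma+\nu^+$ and $\Gamma+\nu^-$ intersect. So these two sets together span a fractal containing $w$. Their points lie in $R_{m'}\cap\Delta(w-2C_2l\one)$, precede $w$, and have $s$-coordinate at least $w_s-l_s/m-O(k)$.
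\end{proof}

\subsection{Proof of Theorem \ref{thmsharp}}\label{secfinal}
We use $m'$ rows and radius $\varrho=2C_2l$. Let $\kappa(w)=(\kappa_s(w))_{s\in S}$ and $\sigma(w)=\sum_s\kappa_s(w)$. By \eqref{eqls} and Lemmas \ref{lemsum} and \ref{lemuniform},
\begin{equation}\label{eqsigma}
\sum_w\sigma(w)\le l,\qquad\sigma(w)\le D-C_1k.
\end{equation}

Let $\hat P=(\psi^1,\dots,\psi^{M-1})$ be the generic mesh of top dimension, with associated map $\hat\pi$. Let $\hat E_{\prec w}$ and $E_{\prec w}$ be the fields generated by the points of $\hat P$ and of $P$ that lie in $R_{m'}$ and precede $w$. Put
\[
\hat t(w)=\trdeg\big(\hat E_{\prec w}(\hat P_w)/\hat E_{\prec w}\big),\qquad
t(w)=\trdeg\big(E_{\prec w}(P_w)/E_{\prec w}\big).
\]
The image of $R_{m'}$ in $\Z^2$ is ordered like $\Z$, and a unit horizontal translation shifts it by $m'$ places. By additivity of transcendence degree, $\sum_w\hat t(w)$ and $\sum_wt(w)$ are therefore the rates of $R_{m'}$ in $\hat P$ and in $P$. Theorem \ref{thmall} gives $m_{M-1}(S)=g\le m'$. So by Proposition \ref{propgeneric}(3),
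\begin{equation}\label{eqrates}
\sum_w\hat t(w)=l,\qquad\sum_wt(w)\le l.
\end{equation}

Consider the subspace
\[
Z_w=\bigcap_s\big\langle\Sigma_s(w,w_s-\kappa_s(w))\big\rangle.
\]
It contains $\Psi_w$ and lies in $V_{w-\kappa(w)}$. All four spans lie in $V_{w-\varrho\one}$, on which $\hat\pi$ is injective. Hence $\hat\pi(Z_w)$ is defined over $\hat E_{\prec w}$, and
\[
\hat t(w)\le\dim Z_w-1\le\sigma(w).
\]
By \eqref{eqsigma} and \eqref{eqrates}, these are all equalities and $\sum_w\sigma(w)=l$. Thus $Z_w=V_{w-\kappa(w)}$, and $\hat P_w$ is a generic point over $\hat E_{\prec w}$ of the projective subspace given by $\hat\pi(Z_w)$.

Since $\sigma(w)\le D$, the map $\pi$ is injective on $Z_w$. So $P_w$ is a generic point over $\hat E_{\prec w}$ of the $\sigma(w)$-dimensional projective subspace $\Pi_w$ given by $\pi(Z_w)$. The locus of $P_w$ over the smaller field $E_{\prec w}$ has dimension $t(w)$ and contains $\Pi_w$. Hence $t(w)\ge\sigma(w)$, and \eqref{eqrates} forces equality.

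This locus is smooth at its generic point $P_w$. Its tangent space there contains $\Pi_w$ and has the same dimension, so it equals $\Pi_w$. Consequently $\pi(V_{w-\kappa(w)})$ is defined over $E_{\prec w}(P_w)\subseteq E_{m'}$.

Choose $w$ with $\sigma(w)\ge l/m'\ge C_1k$. Proposition \ref{propglue} applies to $\Delta(w-\kappa(w))$ and gives $m_D(S)\le m'+\gamma_k-1$. \qed

\section{Typical pins}\label{sectypical}
We use Khinchine's flatness theorem (see \cite{KL}). It states that a convex body in $\R^2$ or $\R^3$ whose interior misses a translate of a lattice has width at most an absolute constant with respect to some nonzero vector of the dual lattice.

\begin{lem}\label{lemgap}
For each $\eta>0$ there is $k_0$ such that, for every $l$, all but $\eta l^2$ of the pairs $(u,q)\in(\Z/l)^2$ with $\gcd(u,q,l)=1$ satisfy
\[
\gamma_k-1\le l/k^{9/5}\qquad\text{for all }k\ge k_0.
\]
\end{lem}

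\begin{proof}
Suppose $k$ is large and $\gamma_k\ge2$. We claim there is an integer $r$ with $0<r=O(l/\gamma_k)$ such that $(ru,rq)$ is nonzero modulo $l$ but lies within $O(l/k)$ of $l\Z^2$.

Apply the flatness theorem to the set of $(i,j,t)\in\R^3$ with $|i|,|j|\le k$ and with $iu+jq+tl$ in a largest gap. It gives a nonzero integer vector $(p_1,p_2,r)$ with
\[
k|p_1-ru/l|+k|p_2-rq/l|+|r|\gamma_k/l=O(1).
\]
Here $r\neq0$, because $k$ is large. If $\gamma_k$ exceeds a suitable constant, then $|r|<l$ and the claim follows. Otherwise, note that $[-k,k]^2$ misses a coset of the lattice $\{(i,j)\in\Z^2:l\mid iu+jq\}$. The dual lattice is $\Z^2+\Z(u,q)/l$, so the planar flatness theorem gives the claim with $0<r<l$.

For fixed $r$, the pair $(ru,rq)$ is uniformly distributed over the square of a subgroup of $\Z/l$. So it is nonzero and of size $O(l/k)$ with probability $O(k^{-2})$. Summing over $r$, the inequality $\gamma_k-1>l/(2k)^{9/5}$ holds for $O(k^{-1/5}l^2)$ pairs. Now sum over all large powers of two $k$, and use that $\gamma_k$ is nonincreasing.
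\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmost}]
The $Y$-pins form a positive proportion of the quadruples in $\{1,\dots,N\}^2$, since three random integer vectors generate $\Z^2$ with limiting probability $1/(\zeta(2)\zeta(3))$. It is therefore enough to discard small proportions of all quadruples.

The number $|\mu_s|$ is twice the area of the triangle $S\setminus\{s\}$. So for small $\delta$ we may assume that $S$ is $\delta$-balanced, that $l\ge\delta N$, and that $D(S)\ge\delta N^2$. The proportion with $g>G$ is $O(1/G+1/N)$, so we may assume $g\le G$ for a constant $G$. Each triple $(u,q,l)$ comes from $O(N^5)$ pins, and $l\le2N$. So we may also assume the conclusion of Lemma \ref{lemgap}.

The lower bound is Theorem \ref{thmall}(1). The same theorem gives the upper bound when $D$ exceeds a constant times $l$. For the remaining $D\ge D_0$, let $C$ be as in Theorem \ref{thmsharp} and put
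\[
k=\lfloor D^{7/10}\rfloor,\qquad m=\max\{g,\lceil l/(D-Ck)\rceil\}.
\]
When $D_0$ and $N$ are large,
\[
Ck(m+\gamma_k)\le Ck(G+2)+Ckl\,(2/D+k^{-9/5})\le l.
\]
Hence $m_D(S)\le m+2(\gamma_k-1)$. If $\gamma_k=1$, this is the desired bound. Otherwise $l\ge k^{9/5}\ge GD$, so $m=\lceil l/(D-Ck)\rceil$. Since $\frac7{10}\cdot\frac95>\frac54$, we then have
\[
m+2(\gamma_k-1)\le\left\lceil\frac l{D-Ck}+\frac{2l}{k^{9/5}}\right\rceil\le\left\lceil\frac l{D-D^{3/4}}\right\rceil.
\]

Finally, suppose the two bounds differ for some $D\ge l^{4/5}$. Then some integer $j\le2l^{1/5}$ satisfies $0\le D-l/j<(2l/j)^{3/4}$. Summing over $j$ leaves $O(l^{4/5})$ possible values of $D$.
\end{proof}

\section{Zoo}\label{seczoo}

\subsection{Horizontal pins}
If $a_2=b_2$ or $c_2=d_2$, then $g=d_2-a_2$. So $m_D(S)=d_2-a_2$ in every dimension, and the order in Theorem \ref{thmGP} is minimal. For every other pin, \eqref{eqmono} gives $m_D(S)\le\max(u,v)<d_2-a_2$, so that order is never minimal.

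\subsection{Rabbit and kangaroo}
The rabbit pin $\{(-1,0),(1,1),(0,2),(0,3)\}$ of \cite{GP} has $l=4$, so $m_3(S)=m_2(S)=2$. The kangaroo pin $\{(1,0),(1,1),(0,2),(2,4)\}$ has $g=2$. Hence the order $2$ obtained in \cite[Section 8]{GP} for $3\le D\le5$ is minimal.

\subsection{A pin with a large gap}
Let $(a_2,b_2,c_2,d_2)=(0,1,2,t)$ with $t\geq3$ odd. Then $g=1$, $l=t+1$ and $\gamma_{4D}\ge l-24D$. For fixed $D$ and large $t$, the minimal order is therefore close to $l$ rather than to $l/D$. So the exceptional pins cannot be omitted from Theorem \ref{thmmost}.

\end{document}
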